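\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1.2in, right=1.2in, top=1.1in, bottom=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gain}{gain}

\title{The minimum degree threshold for large monochromatic components in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a bipartite graph with parts of sizes $m\leq n$ in which each vertex is adjacent to all but at most a $\gamma$-fraction of the other part. DeBiasio, Krueger and S\'ark\"ozy asked how large $\gamma$ can be if every $r$-coloring of the edges of $G$ is to have a monochromatic component of order at least $\frac{m+n}{r}$. They conjectured that any $\gamma<\frac1{r+1}$ will do, and F\"uredi and Luo proved that $\gamma=(m/n)r^{-3}$ suffices. We show that the answer is
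\[
\gamma=\Theta\left(\sqrt{m/n}\;r^{-5/2}+r^{-4}\right),
\]
with absolute implied constants, and that the conjecture fails for every $r\geq 4$.

We also prove that for $r\geq4$, every $r$-colored graph on $n$ vertices with minimum degree at least $(1-\frac{1}{6(r-1)^2})n$ has a monochromatic component of order at least $\frac{n}{r-1}$. The previous bound had exponent $3$ in place of $2$.
\end{abstract}

\section{Introduction, results}

An {\em $r$-coloring} of a graph is a coloring of its edges with the colors $[r]=\{1,\dots,r\}$. A {\em monochromatic component} is a connected component, possibly a single vertex, of the spanning subgraph formed by one color. For a bipartite graph $G$ with parts $X$ and $Y$, let $\delta(X,Y)$ be the least degree of a vertex of $X$, and $\delta(Y,X)$ the least degree of a vertex of $Y$. We call $G$ {\em $\gamma$-complete} if
\[
\delta(X,Y)\geq(1-\gamma)|Y| \quad\text{and}\quad \delta(Y,X)\geq(1-\gamma)|X|.
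\]

Our starting point is a theorem of Gy\'arf\'as. Mubayi \cite{MU} and Liu, Morris and Prince \cite{LMP} later gave short proofs by the Cauchy--Schwarz inequality.

\begin{theorem}[\cite{GY}]\label{gy}
Every $r$-colored $K_{m,n}$ has a monochromatic component of order at least $\frac{m+n}{r}$.
\end{theorem}

DeBiasio, Krueger and S\'ark\"ozy \cite{DKS} asked how far the host graph may be from complete.

\begin{question}[\cite{DKS}]\label{que}
For which $\gamma$ does Theorem \ref{gy} hold for all $\gamma$-complete bipartite graphs with parts of sizes $m\leq n$?
\end{question}

They showed that for $r=2$ every $\gamma<1/3$ works and that this is sharp, and they proposed the following extension.

\begin{conjecture}[\cite{DKS}]\label{conj}
For $r\geq3$, every $\gamma<\frac1{r+1}$ works in Question \ref{que}.
\end{conjecture}

For general $r$ they proved that $\gamma=\frac{(m/n)^3}{128r^5}$ works. To our knowledge, the best result since then is that of F\"uredi and Luo.

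\begin{theorem}[\cite{FL}]\label{fl}
For $r\geq 3$ one can take $\gamma=\frac{m/n}{r^3}$ in Question \ref{que}.
\end{theorem}

We answer Question \ref{que} up to an absolute constant factor, for all $r$ and all ratios $m/n$. Our first theorem improves Theorem \ref{fl} for every $r\geq 3$ and all $m\leq n$. It also gives a value of $\gamma$ that stays bounded away from zero as $m/n\to0$.

\begin{theorem}\label{main}
Let $r\geq3$, let $1\leq m\leq n$, and let
\[
\gamma=\max\left\{\frac{3\sqrt{m/n}}{5r^{5/2}},\ \frac1{2r^4}\right\}.
\]
Every $r$-coloring of a $\gamma$-complete bipartite graph with parts of sizes $m$ and $n$ has a monochromatic component of order at least $\frac{m+n}{r}$.
\end{theorem}

Both terms have the right order of magnitude.

\begin{theorem}\label{sharp}
There is an absolute constant $K$ with the following property. Let $r\geq 3$, let $\kappa\in(0,1]$ be rational, and let $\gamma=K(\sqrt{\kappa}\,r^{-5/2}+r^{-4})$. For all sufficiently large $m,n$ with $m/n=\kappa$, there is an $r$-colored $\gamma$-complete bipartite graph with parts of sizes $m$ and $n$ in which every monochromatic component has order less than $\frac{m+n}{r}$.
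\end{theorem}

In particular, Conjecture \ref{conj} is false for large $r$. A much simpler example shows that it is false for every $r\geq4$. Let $X$ be the union of disjoint triples $X_1,\dots,X_r$, and split each $X_j$ into a pair $X_j'$ and a singleton $X_j''$. Each $y\in Y$ is labeled by a permutation $\pi$ of $[r]$. If $\pi(j)\neq j$, then $y$ is joined to all of $X_j$ in color $\pi(j)$. If $\pi(j)=j$, then $y$ is joined in color $j$ either to $X_j'$ or to $X_j''$. For each $\pi$ with exactly one fixed point $j$, take $N$ vertices joined to $X_j'$ and $N$ vertices joined to $X_j''$. For each $\pi$ with exactly two fixed points, take one vertex, joined to $X_j'$ for both fixed points $j$. Permutations of both kinds exist since $r\geq 4$. Put $m=|X|=3r$ and $n=|Y|$.

The average number of fixed points exceeds $1$. So by symmetry, for $i\neq j$, fewer than $n/r$ vertices have $\pi(j)=i$, and the component of color $i$ containing $X_j$ has order less than $\frac{m+n}r$. As $N\to\infty$, each of $X_j'$ and $X_j''$ is joined in color $j$ to $(1+o(1))\frac n{2r}$ vertices. Hence for large $N$ the remaining components also have order less than $\frac{m+n}r$, and each $x\in X$ has at most $\frac{2n}{3r}$ non-neighbors in $Y$. Each $y\in Y$ has at most $2=\frac{2m}{3r}$ non-neighbors in $X$. Thus the graph is $\frac2{3r}$-complete, and $\frac{2}{3r}<\frac1{r+1}$.

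\subsection{Non-bipartite host graphs}

Gy\'arf\'as \cite{GY} also showed that an $r$-colored $K_n$ has a monochromatic component of order at least $\frac n{r-1}$. Gy\'arf\'as and S\'ark\"ozy \cite{GYS} asked for which $\gamma$ this remains true for graphs of minimum degree at least $(1-\gamma)n$. For $r=3$ the best constant is $1/6$, by work of Guggiari and Scott \cite{GS} and of Rahimi \cite{RA}. For larger $r$ the successive bounds were $\frac1{1000(r-1)^9}$ in \cite{GYS}, $\frac1{3072(r-1)^5}$ in \cite{DKS}, and $\frac1{6(r-1)^3}$ in \cite{FL}. DeBiasio and Krueger \cite{DK} showed that $\gamma$ cannot exceed $\frac{r-2}{r^2-r}$ when there is an affine plane of order $r$.

The bounds in \cite{DKS} and \cite{FL} are deduced from the bipartite case. The same deduction from Theorem \ref{main} gives $\gamma$ of order $r^{-5/2}$, but a direct argument does better.

\begin{theorem}\label{graphs}
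Let $r\geq4$. Every $r$-coloring of a graph on $n$ vertices with minimum degree at least $\left(1-\frac1{6(r-1)^2}\right)n$ has a monochromatic component of order at least $\frac n{r-1}$.
\end{theorem}

Theorems \ref{main}, \ref{sharp} and \ref{graphs} are proved in Sections \ref{sec:main}, \ref{sec:sharp} and \ref{sec:graphs}, respectively.

\section{Bipartite graphs}\label{sec:main}

We follow the outline of \cite{GYS}, \cite{DKS} and especially \cite{FL}. If all components are small, then none has much more than a $1/r$ share of either part, while some vertex has almost no edges of some color. That vertex then has too small a degree. The new ingredient is that the error in this argument is controlled by the rank of a matrix, which makes it quadratic in $\gamma$ rather than linear.

\subsection{Rank and stability}

The first lemma is proved by greedily extracting a triangular submatrix. Greedy arguments of this kind are familiar for sparse low-rank matrices; see Gavinsky and Lovett \cite{GL} and Sudakov and Tomon \cite{ST}. Here only the positive entries are assumed to be sparse.

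\begin{lemma}\label{rank}
Let $E$ be an integer matrix whose entries are at most $1$. Suppose that each row contains at most $p$ ones and each column contains at most $q$ ones. Then
\begin{enumerate}
\item[(i)] the sum of all entries of $E$ is at most $pq\rank E$;
\item[(ii)] at most $2q\rank E$ rows of $E$ have positive sum.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set of rows with positive sum. If $x\in S$ has $d$ ones and $s$ nonzero entries, give it weight $\omega(x)=d/s$. Its sum $f(x)$ satisfies
\[
0<f(x)\leq 2d-s\leq d^2/s\leq p\,\omega(x),
\]
and in particular $\omega(x)>1/2$. So both statements follow if $\omega(S)\leq q\rank E$.

Let $T\subseteq S$ be nonempty. For a column $y$, let $T_y$ be the set of rows in $T$ that are nonzero in column $y$. By the choice of weights, $\sum_y\omega(T_y)$ is the number of ones in the rows of $T$, which is at most $q\,|\{y:T_y\neq\emptyset\}|$. Hence some $y$ has $T_y\neq\emptyset$ and $\omega(T_y)\leq q$. All rows of $T\setminus T_y$ vanish in column $y$, so they span a smaller space than the rows of $T$. Starting from $T=S$ and repeatedly replacing $T$ by $T\setminus T_y$, we reach the empty set in at most $\rank E$ steps. Each step removes weight at most $q$.
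\end{proof}

For the rest of this section, $G$ is an $r$-colored $\gamma$-complete bipartite graph with $|X|=m\leq n=|Y|$ in which every monochromatic component has order less than $\frac{m+n}r$. Put
\[
\lambda=\frac m{m+n},\qquad \mu=\frac n{m+n},\qquad \kappa=\frac mn=\frac\lambda\mu .
\]
For each color, start with the partition of $X\cup Y$ into components of that color, and keep merging two sets as long as their union has order less than $\frac{m+n}r$. Call the resulting sets {\em classes}. Classes of different colors are regarded as different. For a class $C$ let
\[
a_C=\frac{r|C\cap X|}{m},\qquad b_C=\frac{r|C\cap Y|}{n},\qquad w_C=\frac{r|C|}{m+n}=\lambda a_C+\mu b_C<1.
\]
Each of $a_C$, $b_C$, $w_C$ sums to $r$ over the classes of one color, and any two classes of one color have $w_C+w_{C'}\geq1$. So each color has at least $r+1$ and at most $2r$ classes. The degree condition gives
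\begin{equation}\label{deg}
\sum_{C\ni x}b_C\geq r-r\gamma\quad(x\in X),\qquad \sum_{C\ni y}a_C\geq r-r\gamma\quad(y\in Y).
\end{equation}

Define an $X\times Y$ matrix $E$ by
\[
E(x,y)=1-|\{C: x,y\in C\}|.
\]
If $E(x,y)=1$, then $xy$ is not an edge, so Lemma \ref{rank} applies with $p=\gamma n$ and $q=\gamma m$. The indicator vectors of the sets $C\cap X$ span a space that contains the all-ones vector, and hence every column of $E$. Therefore
\begin{equation}\label{rankE}
\rank E\leq|\{C:C\cap X\neq\emptyset\}|\leq 2r^2.
\end{equation}

The next lemma takes the place of Lemmas 2.2 and 2.3 of \cite{FL}. The identity in its proof is an exact form of the Cauchy--Schwarz step in \cite{LMP} and \cite{MU}.

\begin{lemma}\label{stability}
Let $e_C=\max\{a_C-1,\,b_C-1,\,0\}$. Summing over the classes of all colors, we have
\[
\sum_C e_C^2\leq \frac{2r^4\gamma^2}{\kappa}\qquad\text{and}\qquad \sum_C w_C(1-w_C)\leq\frac{2r^4\gamma^2}{\kappa}.
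\]
\end{lemma}

\begin{proof}
Let $\varphi_C=\mu a_C+\lambda b_C-a_Cb_C$. By Lemma \ref{rank}(i) and \eqref{rankE},
\[
\sum_C\varphi_C=r^2-\sum_Ca_Cb_C=\frac{r^2}{mn}\sum_{x,y}E(x,y)\leq 2r^4\gamma^2 .
\]
Since $\lambda+\mu=1$, we have the identity
\[
\varphi_C=(1-w_C)(\mu a_C+\lambda b_C)+\lambda\mu(a_C-b_C)^2 .
\]
The first term is at least $\kappa w_C(1-w_C)$, because $\mu\geq\kappa\lambda$ and $\lambda=\kappa\mu$. Also $a_C-1<a_C-w_C=\mu(a_C-b_C)$ and $b_C-1<b_C-w_C=\lambda(b_C-a_C)$. Thus $e_C\leq\mu|a_C-b_C|$, and the second term is at least $\kappa e_C^2$.
\end{proof}

\subsection{Finding the component}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ is a counterexample, and use the notation above.

Assume first that $\gamma=\frac35\sqrt\kappa\,r^{-5/2}$. Then both sums in Lemma \ref{stability} are at most $\frac{18}{25r}$. The smallest class of each color has $w_C\leq\frac r{r+1}<1-r^{-2}$. One of these $r$ classes, say $D$, satisfies
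\[
w_D(1-w_D)\leq\frac{18}{25r^2}<r^{-2}(1-r^{-2}),
\]
and so $\min\{a_D,b_D\}\leq w_D<r^{-2}$. Choose $v\in D\cap X$ if $a_D\geq b_D$, and $v\in D\cap Y$ otherwise. By \eqref{deg} and the Cauchy--Schwarz inequality,
\[
r-r\gamma\leq r^{-2}+\sum_{C\ni v,\ C\neq D}(1+e_C)\leq r^{-2}+r-1+\sqrt{\frac{18(r-1)}{25r}}.
\]
Hence
\[
1\leq \frac3{5r^{3/2}}+\frac1{r^2}+\sqrt{\frac{18(r-1)}{25r}}.
\]
The right side is less than $0.116+0.112+0.693$ if $r=3$, and less than $0.075+0.063+0.849$ if $r\geq4$. Both sums are less than $1$, a contradiction.

We may now assume that $\gamma=\frac1{2r^4}>\frac35\sqrt\kappa\,r^{-5/2}$, so that $\kappa<r^{-3}$. Let $\mathcal C$ be the family of classes that meet $X$. The inequality $w_C<1$ can be written as
\begin{equation}\label{ab}
\kappa(a_C-1)<1-b_C,
\end{equation}
so every class has $b_C<1+\kappa$. Given $C\in\mathcal C$, apply \eqref{deg} to a vertex of $C\cap X$ to get
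\[
b_C\geq 1-r\gamma-(r-1)\kappa>1-r^{-2}>\frac r{r+1}.
\]
Thus $\mathcal C$ contains at most $r$ classes of each color. By \eqref{rankE} we have $\rank E\leq r^2$, and by Lemma \ref{rank}(ii) at most $2\gamma mr^2=m/r^2$ rows of $E$ have positive sum.

Let
\[
U=\sum_{C\in\mathcal C}(a_C-1)^2,\qquad F(x)=\sum_{C\ni x}(a_C-1)\quad(x\in X).
\]
The sum of row $x$ is $\frac nr\sum_{C\ni x}(1-b_C)$, and by \eqref{ab} it is positive whenever $F(x)>0$. Moreover, $F(x)\leq\sqrt{rU}$ for every $x$. Since $\sum_{C\in\mathcal C}(a_C-1)=r^2-|\mathcal C|\geq0$, we obtain
\[
U\leq\sum_{C\in\mathcal C}a_C(a_C-1)=\frac rm\sum_{x\in X}F(x)\leq\frac rm\cdot\frac m{r^2}\sqrt{rU}.
\]
Hence $U\leq1/r$.

Each color has at least $r+1$ classes, so some $y\in Y$ lies in a class that misses $X$. Applying \eqref{deg} to $y$ gives
\[
r-r\gamma\leq r-1+\sqrt{(r-1)U}\leq r-1+\sqrt{1-1/r}\leq r-\frac1{2r}.
\]
This contradicts $\gamma=\frac1{2r^4}$.
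\end{proof}

\section{The construction}\label{sec:sharp}

In this section we prove Theorem \ref{sharp}. We may assume that $r$ exceeds a large absolute constant, since for smaller $r$ a large $K$ makes $\gamma\geq1$ and the edgeless graph will do.

Every color needs more than $r$ components. We arrange this by leaving a few vertices of $Y$ isolated in each color. Such a vertex will reach all of $X$ through $r-1$ components, so some components must be a little too large in $X$, and therefore a little too small in $Y$. This imbalance forces non-edges, and the main work is to spread them over about $r^2$ tiny bicliques. As in \cite{DK}, \cite{GS} and \cite{RA}, we blow up a weighted structure, and a small perturbation (the parameter $\sigma$ below) makes the bounds on the components strict.

\subsection{An array of sets}

Let $t$ be the power of $3$ with $r/600<t\leq r/200$. Let $\ell/g$, in lowest terms, be the largest number of the form $3^i$, $i\in\mathbb Z$, that is at most $\max\{\sqrt{\kappa t},1/t\}$. Then $\ell=1$ or $g=1$, both $\ell$ and $g$ divide $t$, and $\ell^2g\leq t$. Put $\theta=\ell/(gt^2)$. Using $\kappa t\leq 9(\ell/g)^2$ for the last inequality, we have
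\begin{equation}\label{theta}
\theta\leq\sqrt\kappa\,t^{-3/2}+t^{-3},\qquad \theta\leq t^{-3/2},\qquad \frac{\kappa g}{\ell t}\leq9\theta.
\end{equation}
Let $\sigma>0$ be sufficiently small in terms of $r$ and $\kappa$, and put
\[
\varepsilon=\kappa r\sigma,\qquad \nu=\frac{6+7/\ell}{(g+1)t}.
\]
Let $I=\mathbb Z_{t/g}\times\mathbb Z_g$, a group of odd order $t$, and partition $I$ into sets $I_1,\dots,I_\ell$ of equal size.

We model $X$ by the interval $[0,r)$. All its subsets below are finite unions of intervals, and $|S|$ denotes length. Divide $[0,r)$ into $r$ {\em blocks}: one block $Z$, blocks $A_\alpha,B_\alpha,C_\alpha,D_\alpha$ for $\alpha\in I$, and $r-4t-1$ others. Their lengths are close to $1$ and are fixed in \eqref{blocks}. Inside the blocks choose
\begin{itemize}
\item a partition of $Z$ into sets $Z_\alpha$, $\alpha\in I$, of length $|Z|/t$;
\item a set $W_\alpha\subseteq B_\alpha$ of length $3/t$;
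\item disjoint sets $P_{\alpha,\beta}\subseteq C_\alpha$, $\beta\in I$, each of length $\ell\nu/t\leq13\theta$.
\end{itemize}
For $k\in[\ell]$ let $Q_{\alpha,k}=\bigcup_{\beta\in I_k}P_{\alpha,\beta}$. This set has length $\nu$.

We define $3t$ partitions $\mathcal P^1_\alpha,\mathcal P^2_\alpha,\mathcal P^3_\alpha$ $(\alpha\in I)$ of $[0,r)$. Each has one part for each block. The parts listed below are {\em special}, and every other part is equal to its block. Parts of different partitions are regarded as different.

\begin{enumerate}
\item For $\alpha\in I$, the partition $\mathcal P^1_\alpha$ has the special parts
\[
Z^1(\alpha)=(Z\setminus Z_\alpha)\cup W_\alpha,\quad A^1(\alpha)=A_\alpha\cup Z_\alpha,\quad B^1(\alpha)=B_\alpha\setminus W_\alpha.
\]
\item For $\alpha=(p,a)\in I$ and $k\in[\ell]$, the partition $\mathcal P^2_{(p+k,a)}$ has the special parts
\begin{align*}
B^2(\alpha,k)&=(B_\alpha\setminus W_\alpha)\cup\bigcup_{j\in\mathbb Z_g}Q_{(p,j),k},\\
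C^2(\alpha,k,0)&=(C_{(p,0)}\setminus Q_{(p,0),k})\cup W_\alpha,\\
C^2(\alpha,k,j)&=C_{(p,j)}\setminus Q_{(p,j),k}\qquad(j\in\mathbb Z_g\setminus\{0\}).
\end{align*}
Since $\ell\leq t/g$, the $\ell$ pairs $(\alpha,k)$ that belong to one partition have different values of $p$, so they involve different blocks.
\item For $\alpha,\beta\in I$, the partition $\mathcal P^3_{\alpha+\beta}$ has the special parts
\[
C^3(\alpha,\beta)=C_\alpha\setminus P_{\alpha,\beta},\qquad D^3(\alpha,\beta)=D_\beta\cup P_{\alpha,\beta}.
\]
\end{enumerate}

Form an $r\times r$ array whose rows are indexed by the colors and whose columns are indexed by the blocks. Each of the $3t$ partitions fills three rows, and the partition into blocks fills the other $r-9t$ rows. Thus each special part occupies three {\em special cells}. All other cells are {\em ordinary}. We write $|c|$ for the length of the set in cell $c$.

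For a block $S$, let $\gain(S)$ be the total length added to $S$ minus the total length removed from $S$ in the $3t$ partitions. The lengths in column $S$ sum to $r|S|+3\gain(S)$. We choose the lengths of the blocks so that
\begin{equation}\label{blocks}
r|S|+3\gain(S)=\begin{cases}r+r(r-1)\sigma&\text{if }S=Z,\\ r-r\sigma&\text{if }S\neq Z.\end{cases}
\end{equation}
As $\gain(Z)=3-|Z|$, the first equation says that $|Z|=1-\frac{6-r(r-1)\sigma}{r-3}$. This determines all other gains, and then all other lengths. The gains sum to zero, so the lengths of the blocks sum to $r$, as they should.

For $S\neq Z$, the total length added and the total length removed are each among the numbers
\[
0,\quad |Z|/t,\quad \ell g\nu,\quad 3(\ell+1)/t,\quad 3\ell g/t,\quad \ell(g+1)\nu,\quad \ell\nu.
\]
Since $\ell^2g\leq t$, all of these are at most $13/\ell$. So $|\gain(S)|\leq13/\ell$, and $r\geq200t$ gives
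\begin{equation}\label{lengths}
1-\frac1{4t}\leq|Z|\leq1,\qquad \bigl||S|-1\bigr|\leq\frac1{4\ell t}\quad(S\neq Z).
\end{equation}
In particular the sets $W_\alpha$ and $P_{\alpha,\beta}$ fit inside their blocks, and every cell has $|c|=1+O(1/t)$.

Each cell $c$ will give a component. The weight that this component should have in $Y$ is
\begin{equation}\label{target}
b(c)=1+\kappa(1-|c|-\sigma).
\end{equation}
Every row of the matrix $(b(c))$ sums to $r-\varepsilon$. By \eqref{blocks}, column $Z$ sums to $r-r\varepsilon$ and every other column sums to $r$.

\subsection{The special cells}

A {\em pattern} is a set of special parts with at most one part for each block and at most three parts from each partition. Its {\em hole} is the set of points that lie in the block of one of its parts but in none of its parts. Given nonnegative weights on the patterns, the {\em load} of a special part is the total weight of the patterns containing it.

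The {\em demand} of a special part $c$ is $d(c)=b(c)$, except that
\[
d(A^1(\alpha))=b(A^1(\alpha))-r\varepsilon/3.
\]
The amount subtracted here is reserved for the vertices that miss a color. All demands are $1+O(1/t)$.

\begin{lemma}\label{patterns}
There are nonnegative weights on the patterns, of total at most $4t$, such that
\begin{enumerate}
\item[(i)] the load of each special part equals its demand;
\item[(ii)] each pattern of positive weight has an empty hole, except for the patterns $\{C^3(\alpha,\beta)\}$, each of which has hole $P_{\alpha,\beta}$ and weight at most $130\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The special parts are partitioned into the following patterns, which we call {\em teams}:
\begin{align*}
T^1(\alpha)&=\{Z^1(\alpha),A^1(\alpha),B^1(\alpha)\},\\
T^2(\alpha,k)&=\{B^2(\alpha,k)\}\cup\{C^2(\alpha+(0,j),k,j):j\in\mathbb Z_g\},\\
T^3(\alpha,\beta)&=\{C^3(\alpha,\beta),D^3(\alpha,\beta)\}.
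\end{align*}
Note that $T^2(\alpha,k)$ has at most two parts from any partition. Every team has an empty hole. We assign weights in three steps.

\medskip\noindent{\em Step 1.} By \eqref{lengths},
\[
d(A^1(\alpha))-d(Z^1(\alpha))=\kappa\left(|Z|-|A_\alpha|+\frac{3-2|Z|}t\right)-\frac{r\varepsilon}3\geq\frac\kappa{2t}-\frac{r\varepsilon}3>0.
\]
Give this difference as weight to $\{A^1(\alpha)\}$, whose hole is empty, and give weight $d(Z^1(\alpha))$ to $T^1(\alpha)$. The demands of $Z^1(\alpha)$ and $A^1(\alpha)$ are now met. The unmet demand of $B^1(\alpha)$ is
\begin{equation}\label{u1}
u_\alpha=\kappa\left(|Z|-|B_\alpha|+\frac{6-|Z|}t\right)\in\left[0,\frac{6\kappa}t\right].
\end{equation}

\medskip\noindent{\em Step 2.} Give weight $d(B^2(\alpha,k))$ to each $T^2(\alpha,k)$. Let $\alpha=(p,a)$, and let $c$ be the part of this team that belongs to the block $C_{(p,j)}$. Since $(g+1)\nu=\frac6t+\frac7{\ell t}$, the unmet demand of $c$ is
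\[
u(c)=\kappa\bigl(|B^2(\alpha,k)|-|c|\bigr)=\kappa\left(|B_\alpha|-|C_{(p,j)}|+\frac7{\ell t}+\frac3t\mathbf 1_{j\neq0}\right).
\]
The case $j\neq0$ occurs only when $\ell=1$, so \eqref{lengths} gives
\begin{equation}\label{u2}
\frac{6\kappa}{\ell t}\leq u(c)\leq\frac{11\kappa}{\ell t}.
\end{equation}
The pattern
\[
\Pi(c)=\{c\}\cup\{D^3((p,j),\beta):\beta\in I_k\}
\]
has an empty hole, because its parts $D^3((p,j),\beta)$ cover $Q_{(p,j),k}$. As $C^2(\alpha,k,0)$ contains $W_\alpha$, the pattern $\{B^1(\alpha)\}\cup\Pi(C^2(\alpha,k,0))$ also has an empty hole. Give the latter weight $u_\alpha/\ell$, for every $\alpha$ and $k$. This meets the demand of $B^1(\alpha)$. By \eqref{u1} and \eqref{u2}, it does not exceed the demand of $C^2(\alpha,k,0)$. Then give each $\Pi(c)$ the weight that is still needed to meet the demand of $c$.

\medskip\noindent{\em Step 3.} Only the parts $C^3(\alpha,\beta)$ and $D^3(\alpha,\beta)$ remain. If $\alpha=(p,j)$ and $\beta\in I_k$, then $D^3(\alpha,\beta)$ lies in $\Pi(c)$ only for the $g$ parts $c=C^2((p,a),k,j)$, $a\in\mathbb Z_g$. By \eqref{u2} and \eqref{theta}, its load so far is at most $11\kappa g/(\ell t)\leq99\theta$. Also
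\[
\bigl|d(C^3(\alpha,\beta))-d(D^3(\alpha,\beta))\bigr|\leq\kappa\left(26\theta+\frac1{2\ell t}\right)\leq31\theta.
\]
So the unmet demands of these two parts are positive and differ by at most $130\theta$. Give the smaller one as weight to $T^3(\alpha,\beta)$. Give the difference to $\{C^3(\alpha,\beta)\}$ or to $\{D^3(\alpha,\beta)\}$, whichever needs it. The second of these has an empty hole, so (i) and (ii) hold.

\medskip
It remains to reduce the total weight. The patterns other than teams received weight $O(1)$ in Step 1, at most $t\ell g\cdot\frac{11\kappa}{\ell t}\leq 99t^2\theta$ in Step 2, and at most $130t^2\theta$ in Step 3. By \eqref{theta} this is $O(\sqrt t)$ altogether.

Sort the teams into groups as follows. Each $T^1(\alpha)$ is a group by itself. The teams $T^2((p,a),k)$ with the same $a$ and $k$ form a group, and so do the teams $T^3(\alpha,\beta)$ with the same $\beta-\alpha$. There are $t+\ell g+t\leq3t$ groups. Two teams in one group share no block and no partition; for the teams $T^3$ this uses that $|I|$ is odd. Hence any union of teams from one group is a pattern with an empty hole.

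If a group consists of teams $T_1,\dots,T_s$ with weights $w_1\geq\dots\geq w_s$, put $w_{s+1}=0$ and replace these teams by the patterns $T_1\cup\dots\cup T_i$ with weights $w_i-w_{i+1}$. No load changes, and the group now has total weight $w_1\leq1+O(1/t)$. The total weight becomes at most $3t+O(\sqrt t)\leq4t$.
\end{proof}

\subsection{Completing the coloring}

A {\em selection} is a set of cells with at most one cell in each row and in each column. It {\em misses} a point of $[0,r)$ if none of its cells contains that point. Given weights on the selections, the {\em load} of a cell is the total weight of the selections containing it.

\begin{lemma}\label{selections}
There are nonnegative weights on the selections, of total $r$, such that
\begin{enumerate}
\item[(i)] each cell $c$ has load $b(c)$;
\item[(ii)] each selection of positive weight misses a set of length at most $13\theta$;
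\item[(iii)] each point is missed by selections of total weight at most $130\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
To give weight $w$ to a random selection means to divide $w$ among its outcomes in proportion to their probabilities.

Take a pattern of weight $w$ from Lemma \ref{patterns}. For each partition, place the parts that the pattern has from it in distinct rows among the three rows of that partition, uniformly at random. Give the resulting random selection weight $3w$. It puts load $w$ on each of the three cells of each part of the pattern.

Next, for each row $i$, form a random {\em exceptional} selection of weight $\varepsilon$. For every $\alpha\in I$, it contains one cell occupied by $A^1(\alpha)$, chosen uniformly among those outside row $i$. By symmetry, the exceptional selections together put load $r\varepsilon/3$ on each cell occupied by $A^1(\alpha)$. Now every special cell $c$ has load $b(c)$, and the total weight $\Lambda$ is at most $12t+r\varepsilon\leq13t$.

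We extend each of these selections by ordinary cells. Delete the rows and columns that it uses. For an exceptional selection belonging to row $i$, delete row $i$ and column $Z$ as well. There remain $N\geq r-5t$ rows and $N$ columns. No row or column has more than $9t$ special cells, so the remaining ordinary cells form a bipartite graph between rows and columns with minimum degree at least $N-9t$. By Hall's theorem we can keep removing perfect matchings while the minimum degree is at least $N/2$. This gives at least $N/2-9t\geq r/3$ disjoint perfect matchings. Add one of them, chosen uniformly at random, to the selection. Each ordinary cell $c$ then has load at most $3\Lambda/r<1/2<b(c)$.

An extended selection that comes from a pattern misses only points in the hole of that pattern. An extended exceptional selection misses nothing, since the parts $A^1(\alpha)$ cover $Z$ and all the blocks $A_\alpha$. The sets $P_{\alpha,\beta}$ are disjoint and have length at most $13\theta$, so (ii) and (iii) hold so far.

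The current loads sum to $\Lambda-\varepsilon$ in each row, to $\Lambda-r\varepsilon$ in column $Z$, and to $\Lambda$ in every other column. Subtracting them from $(b(c))$ leaves a nonnegative matrix that vanishes on the special cells and has all row and column sums equal to $r-\Lambda$. By the Birkhoff--von Neumann theorem, this matrix is a nonnegative combination of permutation matrices with coefficients summing to $r-\Lambda$. Each permutation that occurs is a selection with an ordinary cell in every column, so it misses nothing. Adding these selections, with the coefficients as weights, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix the array and the weights from Lemma \ref{selections}, and let $m,n\to\infty$ with $m/n=\kappa$. The $O(1)$ terms below do not depend on $m$ and $n$.

Let $X=\{ir/m:0\leq i<m\}$, so that a fixed finite union of intervals $S\subseteq[0,r)$ contains $|S|m/r+O(1)$ points of $X$. Let $Y$ be a set of $n$ vertices, each labeled by a selection of positive weight, where a selection of weight $w$ labels $wn/r+O(1)$ vertices. Join $y\in Y$ to $x\in X$ if some cell of the label of $y$ contains $x$, and color $xy$ by the row of one such cell.

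By Lemma \ref{selections}(ii) and (iii), this graph is $(131\theta/r)$-complete for large $m$ and $n$. By \eqref{theta} and $t>r/600$, we have $131\theta/r\leq K(\sqrt\kappa\,r^{-5/2}+r^{-4})$ for an absolute constant $K$.

Each row is a partition, and each label has at most one cell in each row. So a monochromatic component with an edge consists of points of a single cell $c$ and of vertices whose labels contain $c$. By Lemma \ref{selections}(i) and \eqref{target}, its order is at most
\[
\frac nr\bigl(\kappa|c|+b(c)\bigr)+O(1)=\frac{m+n}r-\frac{\sigma m}r+O(1).
\]
This is less than $\frac{m+n}r$ for large $m$.
\end{proof}

\section{General graphs}\label{sec:graphs}

\begin{proof}[Proof of Theorem \ref{graphs}]
In this proof put $t=r-1\geq3$ and $\theta=\frac1{6t}$, and write $\|S\|=t|S|/n$ for a set $S$ of vertices. Thus the neighborhood $N(x)$ of each vertex has $\|N(x)\|\geq t-\theta$. Suppose that $s_C=1-\|C\|>0$ for every monochromatic component $C$. Components of different colors are regarded as different.

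Fix a monochromatic component $D$, and let $C$ range over the components of the other $t$ colors. Define
\[
S_D=\sum_C\|C\cap D\|s_C,\qquad V_D=\sum_C\left(\|C\cap D\|-\frac{\|C\|\|D\|}t\right)^2 .
\]
For $x\in D$, the $t$ components $C$ containing $x$ cover $N(x)\setminus D$. Hence
\[
\sum_{C\ni x}\bigl(\|C\cap D\|+s_C\bigr)=t-\sum_{C\ni x}\|C\setminus D\|\leq\|D\|+\theta.
\]
Summing over $x\in D$ and multiplying by $t/n$, we get
\[
\sum_C\|C\cap D\|^2+S_D\leq\|D\|^2+\theta\|D\|.
\]
On the other hand, $\sum_C\|C\cap D\|\|C\|=t\|D\|-S_D$ and $\sum_C\|C\|^2\leq\sum_C\|C\|=t^2$. Expanding the squares in $V_D$ therefore gives
\[
V_D\leq\sum_C\|C\cap D\|^2-\|D\|^2+\frac{2\|D\|}tS_D.
\]
Since $2\|D\|/t\leq2/3$, the last two inequalities show that every monochromatic component $D$ satisfies
\begin{equation}\label{VS}
V_D+\frac{S_D}3\leq\theta\|D\|.
\end{equation}

Sum \eqref{VS} over the components $D$ of color $r$. This gives $\sum_C\|C\|s_C\leq3\theta t=\frac12$, where $C$ ranges over the components of colors $1,\dots,t$. Each color has at least $t+1$ components, so its smallest one has $\|C\|\leq\frac t{t+1}$. Hence there is a component $C_0$ for which $w=\|C_0\|$ satisfies $w\leq\frac t{t+1}$ and $w(1-w)\leq\frac1{2t}$. The concave function $z(1-z)$ exceeds $\frac1{2t}$ at both $z=\frac14$ and $z=\frac t{t+1}$. So $w<\frac14$, and $w+\theta<\frac13$.

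Take $x\in C_0$, and let $D,C_1,\dots,C_{t-1}$ be the other components containing $x$. They cover $N(x)\setminus C_0$, so $\|D\|+\sum_{j=1}^{t-1}\|C_j\setminus D\|>t-\frac13$. Equivalently,
\[
s_D+\sum_{j=1}^{t-1}\bigl(s_{C_j}+\|C_j\cap D\|\bigr)<\frac13 .
\]
Using $\|C_j\|\|D\|\geq1-s_{C_j}-s_D$, we deduce that
\[
\sum_{j=1}^{t-1}\left(\frac{\|C_j\|\|D\|}t-\|C_j\cap D\|\right)>\frac{t-1}t-\frac13\geq\frac{t-1}{2t}.
\]
By the Cauchy--Schwarz inequality, $V_D>\frac{t-1}{4t^2}\geq\frac1{6t}=\theta$. This contradicts \eqref{VS}.
\end{proof}

Our results leave the following two questions open.

\begin{problem}
Is Conjecture \ref{conj} true for $r=3$? Can $\frac1{6(r-1)^2}$ in Theorem \ref{graphs} be replaced by $c/r$ for an absolute constant $c>0$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{DK} L. DeBiasio, R. A. Krueger, A note about monochromatic components in graphs of large minimum degree, {\em Discuss. Math. Graph Theory} 43 (2023), 607--618.

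\bibitem{DKS} L. DeBiasio, R. A. Krueger, G. N. S\'ark\"ozy, Large monochromatic components in multicolored bipartite graphs, {\em J. Graph Theory} 94 (2020), 117--130.

\bibitem{FL} Z. F\"uredi, R. Luo, Large monochromatic components in almost complete graphs and bipartite graphs, {\em Electron. J. Combin.} 28(2) (2021), P2.42; arXiv:2008.12217 (whose numbering we use).

\bibitem{GL} D. Gavinsky, S. Lovett, En route to the log-rank conjecture: new reductions and equivalent formulations, {\em Proceedings of ICALP 2014}.

\bibitem{GS} H. Guggiari, A. Scott, Monochromatic components in edge-coloured graphs with large minimum degree, {\em Electron. J. Combin.} 28(1) (2021), P1.10.

\bibitem{GY} A. Gy\'arf\'as, Partition coverings and blocking sets in hypergraphs (in Hungarian), {\em Commun. Comput. Autom. Inst. Hungar. Acad. Sci.} 71 (1977), 62 pp.

\bibitem{GYS} A. Gy\'arf\'as, G. N. S\'ark\"ozy, Large monochromatic components in edge colored graphs with a minimum degree condition, {\em Electron. J. Combin.} 24(3) (2017), P3.54.

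\bibitem{LMP} H. Liu, R. Morris, N. Prince, Highly connected monochromatic subgraphs of multicolored graphs, {\em J. Graph Theory} 61 (2009), 22--44.

\bibitem{MU} D. Mubayi, Generalizing the Ramsey problem through diameter, {\em Electron. J. Combin.} 9 (2002).

\bibitem{RA} Z. Rahimi, Large monochromatic components in 3-colored non-complete graphs, {\em J. Combin. Theory Ser. A} 175 (2020), 105256.

\bibitem{ST} B. Sudakov, I. Tomon, Matrix discrepancy and the log-rank conjecture, arXiv:2311.18524.

\end{thebibliography}

\end{document}
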